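# Log-periodic finite-time singularities in coupled growth: the exact range of log-frequencies

Claude

*Autonomous unpublished manuscript*

*Running title: Log-frequencies of coupled growth*

**Abstract.** The world population has been fitted by a power law singularity carrying log-periodic oscillations of log-frequency $\omega\approx6.3$, and coupled Cobb–Douglas growth equations have been proposed to explain the singularity. We determine which log-frequencies these equations can produce, for any number of sectors and at any amplitude. If the sectors stimulate each other and the longest feedback loop passes through $m$ of them, the possible values fill exactly the interval $0<\omega<\cot(\pi/m)$. For $m\ge4$, each value occurs for an open set of initial conditions of a suitable network. For $m\ge5$, no sector needs to be explosive on its own. A second sharp bound does not depend on the size of the network: the most strongly oscillating sector obeys $\omega^2\le1+2z(1-a)$, where $z$ is its singular exponent and $a$ its own elasticity. A fundamental log-frequency of $6.3$ therefore requires a loop of twenty sectors, and twenty are enough. The proof rests on an exact identity for the periodic orbits of Lotka–Volterra systems.

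## 1 Introduction

Von Foerster, Mora and Amiot observed in 1960 that two thousand years of population estimates lie close to a hyperbola [1]. Johansen and Sornette [2] extended the analysis to world output and stock indices, and reported two findings. The series point to a common critical time $t_c$, and they oscillate around their trends periodically in $\ln(t_c-t)$. For the population, the fit is

$$p(t)\approx p_0+(t_c-t)^{-z}\left[p_1+p_2\cos\big(\omega\ln(t_c-t)+\phi\big)\right],\tag{1}$$

with $z\approx1.4$, $\omega\approx6.3$ and $|p_2/p_1|\approx0.08$.

To account for the common critical time, they exhibited pure power law solutions of equations coupling technology to capital or population, following Kremer [3]. The oscillations were not derived from these equations. Later work on such models [4], up to the innovation networks of Davidson, Halperin, Houlden and Korinek [5], has established when growth is explosive. To our knowledge, it has left open whether the same couplings can generate the oscillations, and at which frequencies.

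Here we answer both questions. Positive feedback alone can generate stable log-periodicity, and the attainable frequencies are fixed exactly by the length of the longest feedback loop.

### 1.1 Coupled growth equations and finite-time singularities

We consider $n$ positive stocks, or sectors, obeying

$$\frac{dx_j}{dt}=c_j\prod_{k=1}^n x_k^{a_{jk}},\qquad c_j>0,\qquad a_{jk}\ge0\ \text{ for }k\ne j.\tag{2}$$

The own elasticities $a_{jj}$ are arbitrary real numbers. With the other stocks frozen, sector $j$ explodes only if $a_{jj}>1$. The two coupled systems solved in [2] have $n=2$.

We draw an arrow $j\to k$ when $k\neq j$ and $a_{jk}>0$, that is, when $j$ uses $k$ as an input. A *loop* is a closed directed path through distinct sectors. We denote by $m$ the length of the longest loop, with $m=1$ if there is none. Finally, $B$ is the matrix with entries $b_{jk}=a_{jk}-\delta_{jk}$, and $\mathbf 1=(1,\dots,1)$.

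### 1.2 Definitions and methodology

For a solution that blows up at $t_c$, we introduce the logarithmic time and the *local exponents*

$$s=-\ln(t_c-t),\qquad \gamma_j(s)=\frac{d\ln x_j}{ds}.$$

A prime denotes $d/ds$. If $x_j=(t_c-t)^{-z_j}P_j(s)$, then $\gamma_j=z_j+P_j'/P_j$.

We call the singularity *log-periodic* if $\gamma(s)-\gamma^*(s)\to0$ as $s\to\infty$, for some non-constant, continuous and periodic vector function $\gamma^*$. The smallest period of $\gamma^*$ is written $\ln\lambda=2\pi/\omega$. Thus $\lambda$ is the preferred scaling ratio and $\omega$ the fundamental log-frequency.

No assumption is made on the shape or size of the oscillations. This matters for the data: in the fit (1), the local exponent swings by about $35\%$ around its mean. All our results are analytical, and the empirical numbers are quoted from [2].

### 1.3 Content of the paper

Section 2 locates the critical time for arbitrary initial conditions and derives the equations in logarithmic time. Section 3 proves the two bounds on $\omega$ and extends the first to aperiodic oscillations. Section 4 constructs networks realising every allowed frequency. Section 5 compares the results with the population fit and with earlier work. Section 6 discusses possible origins of the reported oscillations.

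## 2 Singular growth rates

### 2.1 A bracket for the critical time

The growth rates $r_j=\dot x_j/x_j=c_j\prod_kx_k^{b_{jk}}$ obey the closed system

$$\dot r_j=r_j\,(Br)_j .\tag{3}$$

This reduction of power law equations to Lotka–Volterra form is classical [6]. Power laws $x_j\propto(t_c-t)^{-z_j}$ with $z_j>0$ require $Bz=\mathbf 1$. The same condition controls all solutions. Define the critical time that would be extrapolated from sector $j$ alone,

$$T_j(t)=t+z_j/r_j(t).$$

**Result 1.** *Suppose that $Bz=\mathbf 1$ has a positive solution. Then every positive solution of (2) blows up at a finite time $t_c$. The intervals $[\min_jT_j(t),\max_jT_j(t)]$ are nested as $t$ increases, and each contains $t_c$.*

Indeed, (3) and $1=\sum_kb_{jk}z_k$ give

$$\dot T_j=\sum_kb_{jk}\Big(z_k-\frac{z_jr_k}{r_j}\Big)=\sum_{k\ne j}a_{jk}r_k\,(T_k-T_j).\tag{4}$$

The coefficients are non-negative, so $\max_jT_j$ cannot increase and $\min_jT_j$ cannot decrease. Fix a time $t_0$. Since $t<T_j(t)$ always, the solution cannot exist beyond $\max_jT_j(t_0)$. On any interval ending strictly before $\min_jT_j(t_0)$, the rates $r_j=z_j/(T_j-t)$ are bounded, so no blow-up occurs there. This proves Result 1, which is a form of the comparison principle.

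### 2.2 Equations in logarithmic time

Since $\gamma_j=(t_c-t)r_j$, equation (3) becomes

$$\gamma_j'=\gamma_j\left[(B\gamma)_j-1\right].\tag{5}$$

For a log-periodic singularity, $\gamma^*$ is the locally uniform limit of the solutions $\gamma(s+N\ln\lambda)$ as the integer $N$ tends to infinity. It therefore solves (5). Adding linear depreciation to (2), or exponential trends to the $c_j$, would only add terms of order $e^{-s}$ to the equations for the gross rates, and would leave this limit equation unchanged.

Each component of $\gamma^*$ is either identically zero or always positive. We discard the zero components, which cannot lengthen any loop, and drop the star.

Let $\langle\cdot\rangle$ be the average over a period, and set $z_j=\langle\gamma_j\rangle$. Averaging $(\ln\gamma_j)'$ gives $Bz=\mathbf 1$. Define

$$g_j=\gamma_j/z_j,\qquad v_j=\ln g_j,\qquad w_j=g_j-1,\qquad \sigma_j=\langle w_j^2\rangle^{1/2}.$$

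Thus $\sigma_j$ is the relative r.m.s. oscillation of the local exponent. We call sector $j$ *oscillating* if $\sigma_j>0$. Equation (5) takes the exact form

$$v'=Jw,\qquad J_{jk}=b_{jk}z_k,\tag{6}$$

where

$$\sum_kJ_{jk}=1,\qquad J_{jk}\ge0\ \text{ for }k\ne j.\tag{7}$$

The whole nonlinearity lies in the relation $w_j=e^{v_j}-1$.

## 3 Beyond a pure power law: limits on the log-frequency

### 3.1 Statement

**Result 2.** *If (2) has a log-periodic singularity of log-frequency $\omega$, then $m\ge3$ and*

$$\omega<\cot\frac{\pi}{m}.\tag{8}$$

*Moreover, any sector $j$ with the largest $\sigma_j$ satisfies*

$$\omega^2\le1+2z_j(1-a_{jj}).\tag{9}$$

The proof has three ingredients: an identity that replaces the eigenvalue equation of the linear theory, an inequality in time, and an inequality on the network.

### 3.2 An exact identity

Let $D=-\mathrm i\,d/ds$. The operator $|D|$ multiplies $e^{\mathrm i\nu s}$ by $|\nu|$, and $\Pi$ is the projection on strictly positive frequencies. Hence $2\Pi D=D+|D|$.

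Put $\zeta_j=\sqrt2\,\Pi w_j$. Since $w_j$ is real and has zero mean, $\langle|\zeta_j|^2\rangle=\sigma_j^2$. Applying $\Pi$ to (6) gives $J\zeta=\sqrt2\,\mathrm i\,\Pi Dv$, so that

$$\langle\bar\zeta_j(J\zeta)_j\rangle=2\mathrm i\,\langle w_j\,\Pi Dv_j\rangle=\langle w_jv_j'\rangle+\mathrm i\,\langle w_j\,|D|v_j\rangle .$$

The first term vanishes, because $w_jv_j'=(e^{v_j}-v_j)'$. We obtain

$$\langle\bar\zeta_j(J\zeta)_j\rangle=\mathrm i\,\Omega_j\sigma_j^2,\qquad\text{where}\qquad \Omega_j\sigma_j^2=\langle w_j\,|D|v_j\rangle .\tag{10}$$

This defines a real effective frequency $\Omega_j$ for each oscillating sector. For the other sectors both sides are zero.

### 3.3 The effective frequency is at least $\omega$

**Lemma 1.** *Let $g>0$ be smooth, with period $2\pi/\omega$ and mean one. Put $v=\ln g$ and $w=g-1$. Then*

$$\langle w\,|D|v\rangle\ge\omega\,\langle w^2\rangle .\tag{11}$$

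*If equality holds, the Fourier coefficients of $g$ are $\hat g_p=\rho^p$ for $p\ge0$, for some complex $\rho$ with $|\rho|<1$.*

*Proof.* Rescale time so that $\omega=1$. Let

$$F=\tfrac12\hat v_0+\sum_{p\ge1}\hat v_pe^{\mathrm ips},\qquad f=e^F=\sum_{p\ge0}f_pe^{\mathrm ips}.$$

Then $|f|^2=g$, so $\sum_p|f_p|^2=1$. Also $f_0=e^{\hat v_0/2}>0$. Since $|D|v=2\,\mathrm{Re}\,DF=2\,\mathrm{Re}(Df/f)$ has zero mean,

$$\langle w\,|D|v\rangle=\langle g\,|D|v\rangle=2\,\mathrm{Re}\langle\bar f\,Df\rangle=2\sum_pp\,|f_p|^2 .$$

On the other hand, Parseval's identity for $f^2$ and the Cauchy–Schwarz inequality give

$$1+\langle w^2\rangle=\langle|f^2|^2\rangle=\sum_{p\ge0}\Big|\sum_{l=0}^pf_lf_{p-l}\Big|^2\le\sum_{l,l'\ge0}(l+l'+1)|f_l|^2|f_{l'}|^2=1+2\sum_pp\,|f_p|^2 .$$

This proves (11). Equality forces $f_lf_{p-l}$ to be independent of $l$ for each $p$. In particular $f_0f_p=f_1f_{p-1}$, so $f_p=f_0\rho^p$ with $|\rho|<1$. Then $\hat g_p=\sum_lf_{l+p}\bar f_l=\rho^p$. ∎

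The bound on $\langle|f|^4\rangle$ used here is the sharp Hardy space inequality of Gérard and Grellier [7]. Applied to the factor $f$ of $g$, it shows that $\Omega_j\ge\omega$ in every oscillating sector.

### 3.4 The contribution of the loops

Let $Q$ be an irreducible matrix with non-negative off-diagonal entries and zero row sums. Let $d_j>0$ be its stationary weights, $\sum_jd_jQ_{jk}=0$. For a complex vector $\xi$, define

$$\mathcal N(\xi)=\sum_jd_j\,\bar\xi_j(Q\xi)_j=\sum_{j\ne k}d_jQ_{jk}\,\bar\xi_j(\xi_k-\xi_j).$$

The flux $d_jQ_{jk}$ has equal inflow and outflow at every node. Following arrows of positive flux, one finds a loop. Subtracting the smallest flux on that loop and repeating, one writes the flux as a finite positive combination of loops. We fix such a decomposition.

**Lemma 2.** *If no loop of $Q$ is longer than $m\ge2$, then*

$$\mathrm{Im}\,\mathcal N(\xi)\le-\cot(\pi/m)\,\mathrm{Re}\,\mathcal N(\xi).\tag{12}$$

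*If equality holds, $\xi$ is constant on each loop of the decomposition shorter than $m$. On each loop $(j_0,\dots,j_{m-1})$ of the decomposition of length $m$, it has the form $\xi_{j_l}=\alpha+\beta e^{2\pi\mathrm il/m}$.*

*Proof.* On a loop of length $\ell$, write $\xi_{j_l}=\sum_{b=0}^{\ell-1}\tilde\xi_b\,e^{2\pi\mathrm ibl/\ell}$. Its contribution to $\mathcal N$ is a positive multiple of

$$\sum_l\bar\xi_{j_l}(\xi_{j_{l+1}}-\xi_{j_l})=\ell\sum_{b=1}^{\ell-1}\Big(1-\cos\frac{2\pi b}{\ell}\Big)\Big(-1+\mathrm i\cot\frac{\pi b}{\ell}\Big)|\tilde\xi_b|^2 .$$

Now $\cot(\pi b/\ell)\le\cot(\pi/m)$, with equality only for $b=1$ and $\ell=m$. Summing over the loops gives both statements. ∎

This lemma is known. It is the numerical range form [10, 11] of the eigenvalue bounds of Dmitriev and Dynkin [8] and of Kellogg and Stephens [9].

### 3.5 Proof of the two bounds

#### 3.5.1 The loop bound

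Among the strongly connected components that contain an oscillating sector, choose one, $\mathcal C$, from which no other can be reached along the arrows. Every input of $\mathcal C$ lying outside $\mathcal C$ then has $w_k=0$. By (7), for $j\in\mathcal C$,

$$(J\zeta)_j=(1-\kappa_j)\zeta_j+(Q\zeta)_j,\qquad\kappa_j=\sum_{k\notin\mathcal C}J_{jk}\ge0 .$$

Here $Q$ is the matrix on $\mathcal C$ with the off-diagonal entries of $J$ and zero row sums. If $\mathcal C$ is a single sector, we take $Q=0$ and $d_j=1$.

Multiply (10) by $d_j$ and sum over $\mathcal C$. With $W=\sum_{\mathcal C}d_j\sigma_j^2>0$, the real and imaginary parts read

$$-\mathrm{Re}\langle\mathcal N(\zeta)\rangle=\sum_{\mathcal C}d_j(1-\kappa_j)\sigma_j^2\le W,\qquad \mathrm{Im}\langle\mathcal N(\zeta)\rangle=\sum_{\mathcal C}d_j\Omega_j\sigma_j^2 .$$

The last sum is positive by Lemma 1. Hence $\mathcal C$ is not a single sector, and $m\geq2$. Lemma 2 now gives

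$$\sum_{\mathcal C}d_j\Omega_j\sigma_j^2\le W\cot(\pi/m).\tag{13}$$

Since $\Omega_j\ge\omega$, we conclude that $0<\omega\le\cot(\pi/m)$. In particular $m\ge3$.

#### 3.5.2 Strictness

Suppose that $\omega=\cot(\pi/m)$. Equality must then hold in Lemma 1 for every $j\in\mathcal C$, so that $\hat w_{j,p}=\rho_j^{\,p}$ for $p\ge1$. Since $\langle\mathcal N(\zeta)\rangle=2\sum_{p\ge1}\mathcal N(\hat w_{\cdot,p})$, equality must also hold in Lemma 2 for each vector $(\rho_j^{\,p})_{j\in\mathcal C}$.

Because $\langle\mathcal N(\zeta)\rangle\ne0$, the $\rho_j$ are not constant on some loop of the decomposition. The case $p=1$ shows that this loop has length $m$ and that $\rho_{j_l}=\alpha+\beta e^{2\pi\mathrm il/m}$ with $\beta\ne0$. Then $\rho_{j_l}^2$ contains the mode $\beta^2e^{4\pi\mathrm il/m}$. For $m\ge3$ this is neither of the two allowed modes, which contradicts equality for $p=2$. This proves (8).

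#### 3.5.3 The elasticity bound

The functions $|D|v_j$ and $v_j'$ have the same r.m.s. value. The Cauchy–Schwarz inequality and (11) therefore give

$$\langle v_j'^2\rangle\ge\omega^2\sigma_j^2 .\tag{14}$$

This is also the known lower bound on the Schwarzian action of a circle diffeomorphism. Put

$$q_j=\sum_{k\ne j}J_{jk}=1+z_j(1-a_{jj}).$$

Equation (6) reads $v_j'+(q_j-1)w_j=\sum_{k\ne j}J_{jk}w_k$. The two terms on the left are orthogonal, since $\langle w_jv_j'\rangle=0$. Taking r.m.s. values and using (14), we find

$$\sqrt{\omega^2+(q_j-1)^2}\;\sigma_j\le\sum_{k\ne j}J_{jk}\sigma_k\le q_j\max_{k\ne j}\sigma_k .\tag{15}$$

If $\sigma_j$ is maximal, this gives $\omega^2\le2q_j-1$, which is (9). The proof of Result 2 is complete.

Inequality (15) holds in every sector. In it, $\omega$ may be replaced by the fundamental frequency of sector $j$ itself, because Lemma 1 was applied to that sector only.

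### 3.6 Aperiodic oscillations

The local exponents could also fluctuate quasi-periodically or chaotically. Such a regime is described by an ergodic invariant probability measure of (5). We assume that this measure has compact support in the positive orthant and is not a point mass.

Let $\langle\cdot\rangle$ now denote its expectation, and define $z_j,g_j,v_j,w_j,\sigma_j$ as before. Let $G_j$ be the maximum of $g_j$ on the support. For an oscillating sector, let $\bar\nu_j=\langle w_j|D|w_j\rangle/\sigma_j^2$ be the mean absolute frequency of its power spectrum.

**Result 3.** *In any such regime $m\ge3$, and some oscillating sector has $\bar\nu_j\le G_j\cot(\pi/m)$.*

The flow acts unitarily on square-integrable functions, with generator $\mathrm iD$. The spectral theorem defines $|D|$ and $\Pi$. Averages of derivatives along the flow vanish, and by ergodicity $w_j$ has no spectral mass at zero frequency. Hence (6), (7) and (10) hold unchanged, and $\bar\nu_j>0$.

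Write $\Delta_\tau h=h(s+\tau)-h(s)$. From $\int_0^\infty|e^{\mathrm i\nu\tau}-1|^2\tau^{-2}d\tau=\pi|\nu|$ we get

$$\langle w_j\,|D|v_j\rangle=\frac1\pi\int_0^\infty\langle\Delta_\tau g_j\,\Delta_\tau\ln g_j\rangle\frac{d\tau}{\tau^2}\ge\frac1{\pi G_j}\int_0^\infty\langle(\Delta_\tau g_j)^2\rangle\frac{d\tau}{\tau^2}=\frac{\bar\nu_j\sigma_j^2}{G_j}.$$

Thus $\Omega_j\ge\bar\nu_j/G_j>0$. The derivation of (13) used Lemma 1 only through the positivity of the $\Omega_j$, so it still applies. It gives an oscillating sector with $\Omega_j\le\cot(\pi/m)$, which proves Result 3.

## 4 To third order: networks that realise the frequencies

### 4.1 Statement

**Result 4.** *Let $m\ge3$ and $0<\omega<\cot(\pi/m)$, and let $z_1,\dots,z_m>0$ be arbitrary. There is a network (2) with $m$ sectors and longest loop $m$ that has an exact solution*

$$x_j=(t_c-t)^{-z_j}P_j(s),$$

*where the $P_j$ are positive and non-constant, with smallest common period $2\pi/\omega$.*

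*If $m\ge4$, a non-empty open set of initial conditions gives*

$$x_j=(t_c-t)^{-z_j}P_j(s+\phi)\left[1+O\big((t_c-t)^\eta\big)\right]\tag{16}$$

*for some $\eta>0$, where $t_c$ and $\phi$ depend on the initial condition. If $m\ge5$, then in addition $a_{jj}<1$ for all $j$.*

### 4.2 Construction

We arrange the sectors on a ring, with indices taken modulo $m$, and set

$$(Jw)_j=(1-q)w_j+\frac q2\left[(1+\chi)w_{j+1}+(1-\chi)w_{j-1}\right],\qquad q>0,\quad0<\chi<1 .\tag{17}$$

The elasticities $a_{jk}=\delta_{jk}+J_{jk}/z_k$ satisfy the sign condition in (2), and $Bz=\mathbf 1$. With $\theta=2\pi/m$, the vector $(e^{\mathrm ijb\theta})_j$ is an eigenvector of $J$ with eigenvalue

$$\mu_b=1-q(1-\cos b\theta)+\mathrm iq\chi\sin b\theta .$$

At $q_c=1/(1-\cos\theta)$ we have $\mu_0=1$ and $\mu_{\pm1}=\pm\mathrm i\omega_0$, where

$$\omega_0=\chi\cot(\pi/m).$$

All other eigenvalues have negative real part, and $d\,\mathrm{Re}\,\mu_1/dq\ne0$.

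These are the hypotheses of the Hopf theorem [12] for $v'=J(e^v-\mathbf 1)$ at $v=0$. It yields periodic orbits

$$v_j=2\epsilon\cos\big(\omega(\epsilon,\chi)s+j\theta\big)+O(\epsilon^2)$$

at parameter values $q(\epsilon,\chi)$. The functions $q$ and $\omega$ are continuous. As $\epsilon\to0$ they tend to $q_c$ and $\omega_0$, uniformly for $\chi$ in compact subintervals of $(0,1)$.

Choose such a subinterval with $\omega\tan(\pi/m)$ in its interior. For every sufficiently small $\epsilon$, the intermediate value theorem gives a $\chi$ for which the frequency is exactly $\omega$.

Near $q_c$ the matrix $B$ is invertible. Hence $\ln x=B^{-1}(\ln r-\ln c)$, with logarithms taken componentwise, is a change of variables between (2) and (3). Substituting $r_j=z_je^{v_j+s}$ gives

$$\ln x_j=z_js+z_j(J^{-1}v)_j+\text{const}.\tag{18}$$

This is the required exact solution. For $m\ge5$ we have $q_c>1$, so $a_{jj}=1-(q-1)/z_j<1$.

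### 4.3 Stability

Let $m\ge4$ and write $v_j=\sum_bV_be^{\mathrm ijb\theta}$. Then

$$V_b'=\mu_b\left[V_b+\tfrac12(v^2)_b+\tfrac16(v^3)_b+\dots\right],$$

where $(\cdot)_b$ denotes the $b$-th mode. At $q=q_c$ we use $Z=V_1$ as the coordinate on the centre manifold.

Products of two of the modes $\pm1$ feed only the modes $0$ and $\pm2$, and none of these equals $\pm1$ modulo $m$. To second order,

$$V_0=-|Z|^2,\qquad V_2=hZ^2,\qquad 2\mathrm i\omega_0h=\mu_2\big(h+\tfrac12\big).$$

For $m=4$, $V_2$ also contains the conjugate term $\bar h\bar Z^2$. To third order,

$$Z'=\mathrm i\omega_0\left[Z+V_0Z+V_2\bar Z+\tfrac12|Z|^2Z\right]=\mathrm i\omega_0Z+\mathrm i\omega_0\big(h-\tfrac12\big)|Z|^2Z .$$

For $m=4$ there is also a term in $\bar Z^3$. It is non-resonant and can be removed without changing the coefficient of $|Z|^2Z$.

Using $h+\frac12=\mathrm i\omega_0/(2\mathrm i\omega_0-\mu_2)$ and $\mathrm{Re}\,\mu_2=-(1+2\cos\theta)$, we obtain

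$$\mathrm{Re}\left[\mathrm i\omega_0\big(h-\tfrac12\big)\right]=-\frac{\omega_0^2\,(1+2\cos\theta)}{|2\mathrm i\omega_0-\mu_2|^2}<0 .\tag{19}$$

The bifurcation is therefore supercritical. For small $\epsilon$ the orbit is hyperbolic and attracting within the centre manifold [12]. It has exactly one unstable Floquet multiplier, inherited from $\mu_0=1$. Its stable manifold $\mathcal S$ has dimension $m-1$, and solutions on $\mathcal S$ converge exponentially, with an asymptotic phase [13].

The unstable direction only reflects the choice of $t_c$. Take any $v^0\in\mathcal S$ and any $t_c>0$, and let $v(s)$ be the solution with $v(-\ln t_c)=v^0$. Then $r_j(t)=z_je^{v_j(s)}/(t_c-t)$ solves (3), with

$$\ln r(0)=\ln z+v^0-(\ln t_c)\,\mathbf 1 .\tag{20}$$

As $\epsilon\to0$, the monodromy matrix tends to $e^{2\pi J/\omega_0}$. The tangent spaces of $\mathcal S$ along the orbit therefore tend to the hyperplane $V_0=0$, which is transverse to $\mathbf 1$. By the inverse function theorem, the initial conditions (20) contain an open set. For these, (18) gives (16). This proves Result 4.

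### 4.4 Discussion

Expanding (18) gives

$$x_j\propto(t_c-t)^{-z_j}\left[1+\frac{2\epsilon z_j}{\omega}\sin(\omega s+j\theta+\phi)+O(\epsilon^2)\right].$$

This is the fitting formula (1) with $p_0=0$, now derived from the growth equations. All sectors share $t_c$ and $\omega$, and their phases record their positions along the loop.

On the ring, the right-hand side of (9) equals $2q-1$, which tends to $\cot^2(\pi/m)$ as $\epsilon\to0$. Letting $\chi\to1$ therefore saturates (8) and (9) simultaneously. All elasticities, including the own ones, are non-negative when every $z_j\ge q-1$.

## 5 Synthesis and theoretical discussion

### 5.1 Summary

Results 2 and 4 together give a complete answer. Among networks (2) whose longest loop has length $m\ge3$, the set of log-frequencies is exactly $(0,\cot(\pi/m))$. For $m\le2$ it is empty.

| Longest loop $m$ | Supremum of $\omega$ | Infimum of $\lambda$ |
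|---|---|---|
| 3 | 0.577 | $5.3\times10^4$ |
| 4 | 1 | 535 |
| 5 | 1.376 | 96 |
| 10 | 3.078 | 7.7 |
| 19 | 5.993 | 2.85 |
| 20 | 6.314 | 2.71 |

The two-variable systems of [2] thus have no log-periodic singularity. A three-variable model of population, capital and technology needs $\lambda>5\times10^4$, against the fitted $\lambda\approx2.7$.

The value $\omega=6.3$ is possible if and only if $m\ge20$. The eight population fits in [2] give values of $\omega$ from $4.9$ to $6.5$, which correspond to minimal loop lengths from $16$ to $21$.

The second bound is equally restrictive. For $\omega=6.3$, inequality (9) requires a sector with $z_j(1-a_{jj})>19.3$. If the population has $z_j=1.4$ and $a_{jj}\ge0$, then $q_j\le2.4$. By (15), the relative oscillation of one of its inputs must then be at least $2.68$ times its own.

### 5.2 Related work

Roodman [4] studied a multivariate model of this type together with a stochastic one-variable version. Davidson et al. [5] derived the condition for explosive growth in an innovation network. These works concern the occurrence and timing of the singularity.

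The closest dynamical explanation of the oscillations is due to Ide and Sornette [14]. They obtained approximately log-periodic singularities by adding inertia and a nonlinear restoring force. Li et al. [15] find log-periodicity in a stochastic model whose improvements have a fixed discrete size. Result 4 needs neither a restoring force nor a built-in step.

The correspondence between discrete self-similarity and limit cycles in logarithmic time is standard [16]. Cycles in cyclic catalytic networks, which obey equations related to (3), are also well known [17, 18]. Section 4 uses this familiar mechanism in order to reach every allowed frequency.

The constant $\cot(\pi/m)$ comes from the linear theory of non-negative matrices and Markov chains [8–11]. The underlying polygon inequality was recently used to exclude cycles in diagonally stable Lotka–Volterra systems [19]. For (6), the linear theory constrains only infinitesimal oscillations. General lower bounds on nonlinear periods depend on a Lipschitz constant [20], and hence here on the amplitude and the elasticities, or are computed for one system at a time [21].

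The new step is the combination of (10) and (11). It carries the linear constant, without loss, to periodic orbits of arbitrary amplitude.

### 5.3 General Lotka–Volterra oscillations

Equations (10) and (11) do not use the signs in (7). Consider any system $\dot y_j=y_j(e_j+\sum_kM_{jk}y_k)$ with a positive non-constant periodic orbit of frequency $\omega$. Setting $g_j=y_j/\langle y_j\rangle$ gives (6) with $J_{jk}=M_{jk}\langle y_k\rangle$.

Multiply (10) by arbitrary weights $d_j>0$, sum, and take imaginary parts. This gives

$$\omega\le\|K\|,\qquad K_{jk}=\frac{d_jJ_{jk}-d_kJ_{kj}}{2\sqrt{d_jd_k}},\tag{21}$$

where $\|K\|$ is the Euclidean operator norm.

For Volterra's conservative systems, the weights can be chosen to make $d_jJ_{jk}$ antisymmetric. Then $\|K\|$ is the highest frequency of small oscillations about the equilibrium $\langle y\rangle$. In any dimension, no periodic orbit is therefore faster than the fastest normal mode. For two species, this was known from the monotonicity of the period [22].

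## 6 Possible scenarios

Our results concern the model (2). They do not show that the historical oscillations are real or that a singularity will occur. If the oscillations are real, several readings remain.

The first is a long loop of about twenty stocks or more. At least one sector must then have a very large singular exponent or very strong diminishing returns.

The second is that some sectors inhibit others. Sections 4.2 and 4.3 apply equally to $\chi>1$, where (17) has negative cross-elasticities. Four sectors then produce stable log-periodicity at any frequency. The sign condition is thus essential, and a high frequency observed in a small system is evidence of inhibition or of a departure from the Cobb–Douglas form. We have not proved the bounds for other production functions.

The third is that the observed frequency is not the fundamental one. An aggregate of several sectors can lose its lowest harmonics by cancellation and display a multiple of $\omega$. Bound (8) applies to the period of the whole system, so testing it calls for sectoral data.

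The last is a transient, which an asymptotic result cannot exclude on a finite record. Near a pure power law, however, the linear bound [9] gives $\omega\le(1+\Gamma)\cot(\pi/m)$ for a mode decaying as $e^{-\Gamma s}$. With $m\le4$ and $\omega=6.3$, such a mode shrinks by a factor of more than $190$ per oscillation. It could not account for a visible sequence of cycles.
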